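\documentclass[11pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Inversion of product and flag kernels]{A short proof of the inversion theorem for product kernels and flag kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider convolution with a product kernel or a flag kernel on a direct product of graded Lie groups. Stokolosa proved that if this operator is invertible on $L^2$, then its inverse is convolution with a kernel of the same type. We give a short proof, for any number of factors. It rests on one local $L^2$ estimate, which we obtain by hole filling. The only fact we use about multi-parameter singular integrals is their $L^2$ boundedness.
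\end{abstract}

\section{Introduction}

We give a short proof of a theorem of Stokolosa \cite{Sto23}: on a direct product $G=G_1\times\cdots\times G_\nu$ of graded Lie groups, the class of product kernels and the class of flag kernels are each preserved by inversion on $L^2(G)$. This is the multi-parameter counterpart of a theorem of Christ and Geller \cite{CG84} about homogeneous kernels on a single graded group.

The product theory of singular integrals goes back to R.~Fefferman and Stein \cite{FeS82} and to Journ\'e \cite{Jou85}. Flag kernels arose from the multiplier theorems of M\"uller, Ricci, and Stein \cite{MRS95}. Nagel, Ricci, and Stein \cite{NRS01} then developed both classes on direct products with any number of factors.

For orientation, take $\nu=2$, and let $Q_\mu$ be the homogeneous dimension of $G_\mu$. A product kernel is smooth where $t_1$ and $t_2$ are both nonzero, and there
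\[
|\p_1^{\alpha_1}\p_2^{\alpha_2}K(t)|\lesssim |t_1|^{-Q_1-\deg\alpha_1}\,|t_2|^{-Q_2-\deg\alpha_2}.
\]
A flag kernel is smooth wherever $t_1\neq0$, and it obeys the same bound with $|t_1|+|t_2|$ in place of $|t_2|$. Both are also subject to cancellation conditions (Definitions \ref{def PK} and \ref{def FK}). The result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Sto23}}]\label{main}
Let $G=G_1\times\cdots\times G_\nu$ be a direct product of graded Lie groups, and suppose that $Tf=f*K$ is invertible on $L^2(G)$. Write $T^{-1}g=g*L$. If $K$ is a product kernel, then so is $L$. If $K$ is a flag kernel, then so is $L$.
\end{theorem}

We know of two earlier proofs, both due to Stokolosa. The first \cite{Sto23} gains a fraction of a derivative at a time in multi-parameter Sobolev spaces. It needs fractional powers of Rockland operators, smoothing estimates for commutators, and a calculus of product singular integrals of nonzero order. The second \cite{Sto24} constructs new seminorms on the two classes, proves tame estimates for convolution in these seminorms, and concludes by a Banach algebra argument modeled on \cite{CGGP92}. The proof below uses none of these tools. It does not even use that the two classes are closed under convolution.

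The main step is the a priori estimate in Proposition \ref{apriori}. Suppose that $Tu$ vanishes on a box, and let $D$ be a right-invariant differential operator, of any order, on one factor of $G$. Since $D$ commutes with $T$, the function $v=Du$ satisfies $Tv=0$ on the box. Because $T$ is bounded below, the $L^2$ mass of $v$ on a smaller box is at most a fixed multiple of its mass on a surrounding shell, plus an error. The error is controlled by $u$ and grows only polynomially as the shell gets thin. Filling the hole in the shell turns this inequality into a contraction, and iteration bounds $Du$ directly by $u$. There is no induction on the order of $D$.

Nor is there an induction on the number of factors. We differentiate in one factor at a time, and Plancherel's theorem supplies the mixed derivatives. A single rescaling then yields the growth and cancellation conditions together. For flag kernels we need only one more bound on $K$ and a different choice of scales.

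\begin{remark}
Several ingredients are borrowed. Commuting $T$ with derivatives of the opposite invariance is the idea of Christ and Geller \cite{CG84}. The reduction to unit scale by multi-parameter dilations is used in \cite{Sto23}, and off-diagonal $L^2$ bounds close to Lemma \ref{offdiag} underlie the seminorms of \cite{Sto24}. Hole filling is Widman's device from elliptic regularity \cite{Wid71}, and the iteration that follows it is that of Giaquinta and Giusti \cite{GG82}. For other single-parameter inversion theorems see \cite{CZ56,Ch88,CGGP92,Glo17}. K{\k e}pa \cite{Kep15} treats flag kernels on the Heisenberg group, where the flag does not come from a direct product.
\end{remark}

\section{Background and Notation}

We identify $G_\mu$ with $\R^{q_\mu}$ by exponential coordinates adapted to the grading. The group law is then polynomial, $t^{-1}=-t$, and Lebesgue measure is bi-invariant. The coordinate $t_{\mu,k}$ has a weight $d_{\mu,k}\geq1$, and the dilations $r_\mu\cdot t_\mu=(r_\mu^{d_{\mu,k}}t_{\mu,k})_k$ are automorphisms. Put
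\[
Q_\mu=\sum_k d_{\mu,k},\qquad \deg\alpha_\mu=\sum_k d_{\mu,k}\alpha_{\mu,k},\qquad |t_\mu|=\max_k|t_{\mu,k}|^{1/d_{\mu,k}}.
\]
All homogeneous norms are equivalent, so this choice of $|t_\mu|$ costs nothing. We write $|\cdot|_\infty$ for the largest absolute value of a coordinate. If $|t_\mu|\leq1$ then $|t_\mu|_\infty\leq|t_\mu|$, and if $|t_\mu|=1$ then $|t_\mu|_\infty=1$. The symbol $\|\cdot\|$ denotes the norm of $L^2(G)$ or the operator norm on that space.

Let $\p_\kappa^\beta$, $X_\kappa^\beta$, and $Y_\kappa^\beta$ be the monomials in the coordinate, left-invariant, and right-invariant vector fields on $G_\kappa$. The last two are homogeneous of degree $\deg\beta$. We recall from \cite[Chapter 1]{FoS82} that each of the three families can be expressed through either of the others with polynomial coefficients, and that
\begin{equation}\label{X}
X_\kappa^\beta=\sum_{\gamma}p_{\gamma}(t_\kappa)\,\p_\kappa^\gamma ,
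\end{equation}
where the sum is finite and $p_\gamma$ is a homogeneous polynomial of degree $\deg\gamma-\deg\beta\geq 0$. The formal adjoint of a right-invariant differential operator $D$ is right-invariant. Iterating $\chi Yu=Y(\chi u)-(Y\chi)u$, we find finitely many right-invariant operators $D_i,D_i'$, in the same variables as $D$, such that
\begin{equation}\label{Leibniz}
\chi\,Du=\sum_iD_i\big((D_i'\chi)\,u\big)
\end{equation}
for every smooth function $\chi$ and every distribution $u$.

We write $\Op(K)f(x)=f*K(x)=\int f(xt^{-1})K(t)\,dt$. For compactly supported $f$,
\[
X_\kappa^\beta(f*K)=f*X_\kappa^\beta K,\qquad Y_\kappa^\beta(f*K)=(Y_\kappa^\beta f)*K.
\]
The adjoint of $\Op(K)$ has kernel $K^*(t)=\overline{K(-t)}$. Let $\mH$ be the space of functions all of whose right-invariant derivatives, including the function itself, lie in $L^2(G)$. Right-invariant vector fields generate the left translations. Hence a bounded operator $A$ on $L^2(G)$ that commutes with left translations preserves $\mH$, and
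\begin{equation}\label{commute}
DAu=ADu\qquad\text{for $u\in\mH$ and $D$ right-invariant.}
\end{equation}
By the Schwartz kernel theorem, such an $A$ is convolution with a distribution. In particular, the distribution $L$ in Theorem \ref{main} exists.

For $r\in(0,\infty)^\nu$, let $r\cdot t=(r_1\cdot t_1,\ldots,r_\nu\cdot t_\nu)$, $\Delta_rf(x)=f(r\cdot x)$, and $T_r=\Delta_rT\Delta_r^{-1}$. Since $\Delta_r$ is a multiple of a unitary operator, $\|T_r\|=\|T\|$, $\|T_r^{-1}\|=\|T^{-1}\|$, and $T_r^*=(T^*)_r$. The kernel of $T_r^{-1}$ is
\[
L_r(t)=r_1^{Q_1}\cdots r_\nu^{Q_\nu}L(r\cdot t).
\]

Finally, let $S\subseteq\{1,\ldots,\nu\}$ and $G_S=\prod_{\kappa\in S}G_\kappa$. Given $\phi_j\in C_0^\infty(G_j)$ and $R_j>0$ for each $j\notin S$, a distribution $K$ on $G$ defines a distribution on $G_S$ by
\[
K_{S,\phi,R}(t_S)=\int K(t)\prod_{j\notin S}\phi_j(R_j\cdot t_j)\,dt_{S^c}.
\]
When $S$ is empty this is a number. The $\phi_j$ always range over bounded subsets of $C_0^\infty(G_j)$. Implicit constants may depend on those subsets, on $G$, $K$, and $\|T^{-1}\|$, and on the multi-indices and differential operators involved. They do not depend on the individual $\phi_j$, on points of $G$, or on the scales $r$, $R$, $s$, $\ep$.

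\section{Inversion Theorem for Product Kernels}

\begin{definition}\label{def PK}
A distribution $K$ on $G$ is a \emph{product kernel} if, for every $S\subseteq\{1,\ldots,\nu\}$, the distributions $K_{S,\phi,R}$ are smooth where $t_j\neq0$ for all $j\in S$, and there satisfy, for every $\alpha$,
\begin{equation}\label{PK}
|\p^\alpha K_{S,\phi,R}(t_S)|\lesssim\prod_{j\in S}|t_j|^{-Q_j-\deg\alpha_j}.
\end{equation}
\end{definition}

\begin{remark}\label{unroll}
This is the recursive definition of \cite{NRS01,Sto23} with the recursion written out. The case $S=\{1,\ldots,\nu\}$ is the growth condition. The cancellation condition asks that integrating out any one variable leave a product kernel in the others, with uniform bounds. By induction on $\nu$, it amounts to \eqref{PK} for the proper subsets $S$.
\end{remark}

Throughout this section, $K$ is a product kernel and $T=\Op(K)$ is invertible on $L^2(G)$. Note that $K^*$ is also a product kernel.

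\subsection{A Local A Priori Estimate}

The next definition records when derivatives in the variable $t_\kappa$ are controlled by the size of $t_\mu$. It will allow us to reuse this section for flag kernels.

\begin{definition}\label{def regular}
A pair of indices $(\mu,\kappa)$ is \emph{regular} if, for every $\beta\neq0$, every $S\ni\mu$, and every $\alpha$,
\begin{equation}\label{regular}
\big|\p^\alpha(X_\kappa^\beta K)_{S,\phi,R}(t_S)\big|\lesssim|t_\mu|^{-\deg\beta}\prod_{j\in S}|t_j|^{-Q_j-\deg\alpha_j}
\end{equation}
where $t_j\neq 0$ for all $j\in S$, and the same holds for $K^*$.
\end{definition}

By \eqref{X} and \eqref{PK}, \emph{every pair $(\kappa,\kappa)$ is regular}. A reader interested only in product kernels may take $\mu=\kappa$ throughout.

\begin{proposition}\label{apriori}
Let $(\mu,\kappa)$ be regular, let $r\in(0,\infty)^\nu$ satisfy $r_\mu=r_\kappa$, and let $z\in G$ satisfy $|z|_\infty\leq1$. Put
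\[
U_s=\{x\in G:\ |x_\mu-z_\mu|_\infty<s,\ |x_\kappa-z_\kappa|_\infty<s\}.
\]
If $D$ is a right-invariant differential operator on $G_\kappa$, then
\[
\|DT_r^{-1}f\|_{L^2(U_{1/4})}\lesssim\|f\|
\]
for all $f\in L^2(G)$ that vanish on $U_{1/2}$, uniformly in $r$ and $z$.
\end{proposition}

We quote one result about singular integrals: the classical $L^2$ bound. See \cite[Theorem 4.4]{MRS95} for two factors and \cite{NRS01} for the general case.

\begin{theorem}\label{L2}
Convolution with a product kernel is bounded on $L^2(G)$. The bound is uniform over any family of kernels that satisfy \eqref{PK} with common constants.\footnote{The second assertion follows from the first. Given a sequence $K_n$ in the family, apply the closed graph theorem to the map $a\mapsto\Op(\sum_n a_nK_n)$ on $\ell^1$.}
\end{theorem}

It gives the following off-diagonal estimate.

\begin{lemma}\label{offdiag}
Let $(\mu,\kappa)$ be regular, let $r_\mu=r_\kappa$, and let $A$ be $T_r$ or $T_r^*$. Suppose that $E,F\subseteq G$ are open and that $|y_\mu^{-1}x_\mu|>\ep>0$ for all $x\in E$ and $y\in F$. If $w\in L^2(G)$ vanishes outside $F$, then for every $\beta$,
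\[
\|X_\kappa^\beta Aw\|_{L^2(E)}\lesssim\ep^{-\deg\beta}\|w\|.
\]
\end{lemma}

\begin{proof}
Put $b=\deg\beta$. Conjugation by $\Delta_r$ multiplies $X_\kappa^\beta$ by $r_\kappa^b$ and $\ep$ by $r_\mu$. As $r_\mu=r_\kappa$, we may assume that $r=(1,\ldots,1)$. The hypotheses are symmetric in $K$ and $K^*$, so we may take $A=T$. The case $b=0$ is the boundedness of $T$, so let $b>0$.

Fix $\omega\in C^\infty(G_\mu)$ with $\omega=0$ for $|t_\mu|\leq1/2$ and $\omega=1$ for $|t_\mu|\geq1$, and set
\[
M=\ep^b\,\omega(\ep^{-1}\cdot t_\mu)\,X_\kappa^\beta K.
\]
If $\mu\in S$, then $M_{S,\phi,R}$ vanishes for $|t_\mu|<\ep/2$, and \eqref{regular} and the Leibniz rule give
\[
|\p^\alpha M_{S,\phi,R}(t_S)|\lesssim\Big(\frac{\ep}{|t_\mu|}\Big)^{b}\,\mathbf 1_{\{|t_\mu|\geq\ep/2\}}\prod_{j\in S}|t_j|^{-Q_j-\deg\alpha_j}.
\]
This implies \eqref{PK} for $M$. If $\mu\notin S$, integrate the same bound for $S\cup\{\mu\}$ against the bounded function $\phi_\mu(R_\mu\cdot t_\mu)$. We again obtain \eqref{PK}, because
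\[
\int_{|t_\mu|\geq\ep/2}\ep^b\,|t_\mu|^{-Q_\mu-b}\,dt_\mu\lesssim1.
\]
So $M$ is a product kernel uniformly in $\ep$, and $\|\Op(M)\|\lesssim1$ by Theorem \ref{L2}. For $w\in C_0^\infty(F)$ we have $X_\kappa^\beta Tw=\ep^{-b}\,w*M$ on $E$. The lemma follows for such $w$, and then in general by density.
\end{proof}

\subsection{Proof of the A Priori Estimate}

\begin{proof}[Proof of Proposition \ref{apriori}]
Write $A=T_r$. The letter $N$ denotes an exponent that depends only on the differential operator at hand and may grow from line to line.

\medskip
\emph{Step 1: separated boxes.} Let $D'$ be right-invariant on $G_\kappa$, let $0<s<s+\ep\leq1/2$, and let $w\in\mH$. We claim that
\begin{align}
\|D'Aw\|_{L^2(U_s)}&\lesssim\ep^{-N}\|w\|&&\text{if $w=0$ on $U_{s+\ep}$,}\label{in}\\
\|D'Aw\|_{L^2(G\setminus U_{s+\ep})}&\lesssim\ep^{-N}\|w\|&&\text{if $w=0$ outside $U_s$.}\label{out}
\end{align}
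Up to a null set, $G\setminus U_{s+\ep}$ is the union of the sets $F_j=\{y:|y_j-z_j|_\infty>s+\ep\}$, for $j\in\{\mu,\kappa\}$. Let $x\in U_s$, $y\in F_j$, and $t=y_j^{-1}x_j$. Then $|t|\gtrsim\ep$. Indeed, $x_j$ stays in a fixed compact set, so if $|t|\leq1$ then
\[
\ep<|y_j-x_j|_\infty=|x_jt^{-1}-x_j|_\infty\lesssim|t|_\infty\leq|t|.
\]
On $U_{1/2}$, the operator $D'$ is a combination of the $X_\kappa^\beta$ with bounded coefficients. Split $w$ into disjointly supported parts living on $F_\mu$ and on $F_\kappa$, and apply Lemma \ref{offdiag} to the pairs $(\mu,\kappa)$ and $(\kappa,\kappa)$. This proves \eqref{in}, for $A^*$ as well as for $A$. Now \eqref{out} follows by duality: for $g\in C_0^\infty(G\setminus\overline{U_{s+\ep}})$, \eqref{commute} gives $\langle D'Aw,g\rangle=\langle w,(D')^*A^*g\rangle$, and \eqref{in} bounds $(D')^*A^*g$ on $U_s$.

\medskip
\emph{Step 2: the shell controls the box.} By density we may assume that $f\in C_0^\infty(G\setminus\overline{U_{1/2}})$. Put
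\[
u=A^{-1}f,\qquad v=Du,\qquad m(s)=\|v\|_{L^2(U_s)}^2.
\]
Then $u\in\mH$ and $\|u\|\lesssim\|f\|$. In particular $m(s)\leq\|v\|^2<\infty$. By \eqref{commute}, $Av=Df$, so $Av=0$ on $U_{1/2}$.

Let $1/4\leq s<s+4\ep\leq1/2$. Choose smooth functions $\chi_0,\chi_1$ of $(x_\mu,x_\kappa)$, with values in $[0,1]$ and derivatives of order $k$ of size $O(\ep^{-k})$, such that $\chi_0$ equals $1$ on $U_s$ and is supported in $U_{s+\ep}$, while $\chi_1$ equals $1$ on $U_{s+3\ep}$ and is supported in $U_{s+4\ep}$. Decompose
\[
v=\chi_0v+(\chi_1-\chi_0)v+(1-\chi_1)v=:v_0+v_1+v_2.
\]
By \eqref{Leibniz}, $v_0=\sum_iD_iw_i$, where the functions $w_i=(D_i'\chi_0)u\in\mH$ vanish outside $U_{s+\ep}$ and satisfy $\|w_i\|\lesssim\ep^{-N}\|f\|$. The same holds for $v_2$, with functions $w_i$ that vanish on $U_{s+3\ep}$. Put $W=U_{s+2\ep}$. Commuting $A$ with $D_i$ and using Step 1, we get
\[
\|Av_0\|_{L^2(G\setminus W)}+\|Av_2\|_{L^2(W)}\lesssim\ep^{-N}\|f\|.
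\]
On $W$ we have $Av_0=-Av_1-Av_2$. Therefore
\[
\|v_0\|\leq\|T^{-1}\|\,\|Av_0\|\leq\|T^{-1}\|\,\|T\|\,\|v_1\|+C\ep^{-N}\|f\|.
\]
Now $m(s)\leq\|v_0\|^2$ and $\|v_1\|^2\leq m(s+4\ep)-m(s)$. With $\Lambda=2\|T\|^2\|T^{-1}\|^2$, we conclude that
\[
m(s)\leq\Lambda\big(m(s+4\ep)-m(s)\big)+C\ep^{-N}\|f\|^2.
\]

\medskip
\emph{Step 3: filling the hole.} Add $\Lambda m(s)$ to both sides and divide by $1+\Lambda$:
\[
m(s)\leq\theta\,m(s+4\ep)+C\ep^{-N}\|f\|^2,\qquad\theta=\frac{\Lambda}{1+\Lambda}<1.
\]
Apply this with $s=s_k$ and $s+4\ep=s_{k+1}$, where $s_k=\frac12-\frac1{4k}$. Then $\ep^{-1}=16k(k+1)$, and $n$ iterations give
\[
m(1/4)\leq\theta^n\|v\|^2+C\|f\|^2\sum_{k=1}^n\theta^{k-1}\big(16k(k+1)\big)^N.
\]
As $n\to\infty$, the first term tends to $0$ and the series converges. Hence $m(1/4)\lesssim\|f\|^2$.
\end{proof}

\subsection{Proof of the Inversion Theorem for Product Kernels}

We convert Proposition \ref{apriori} into pointwise bounds for $L$.

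\begin{lemma}\label{pointwise}
Let $S\subseteq\{1,\ldots,\nu\}$ and $\tau\in G_S$, and let $r_\kappa>0$ satisfy $|\tau_\kappa|\leq r_\kappa$ for $\kappa\in S$. Suppose that for each $\kappa\in S$ there is $\mu\in S$ such that $(\mu,\kappa)$ is regular and $|\tau_\mu|=r_\mu=r_\kappa$. Then $L_{S,\phi,R}$ is smooth near $\tau$, and for every $\alpha$,
\[
|\p^\alpha L_{S,\phi,R}(\tau)|\lesssim\prod_{\kappa\in S}r_\kappa^{-Q_\kappa-\deg\alpha_\kappa}.
\]
\end{lemma}

\begin{proof}
Put $z_\kappa=r_\kappa^{-1}\cdot\tau_\kappa$ for $\kappa\in S$. Put $r_j=1/R_j$ and $z_j=0$ for $j\notin S$. Then $|z|_\infty\leq1$. Let $\delta_0$ be the Dirac mass on $G_S$, let $\Phi(x_{S^c})=\prod_{j\notin S}\phi_j(x_j^{-1})$, and set
\[
\Gamma=(\delta_0\otimes\Phi)*L_r.
\]
This is a continuous function of $x_{S^c}$ with values in the distributions on $G_S$, and a change of variables shows that
\[
\Gamma(x_S,0)=\Big(\prod_{\kappa\in S}r_\kappa^{Q_\kappa}\Big)L_{S,\phi,R}(r_S\cdot x_S).
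\]
It therefore suffices to show that $\Gamma$ is smooth near $z$ and that each of its derivatives at $z$ is $O(1)$.

We first replace $\delta_0$ by $L^2$ functions. Write $\delta_0=\zeta PH$, where $H$ is the indicator function of the positive orthant of $G_S$, $P$ is the product of all the coordinate derivatives on $G_S$, and $\zeta$ is a smooth cutoff supported in $\{|x_S|_\infty<1/2\}$ with $\zeta(0)=1$. Expressing $P$ through right-invariant operators and using \eqref{Leibniz}, we obtain a fixed finite sum $\delta_0=\sum_iD_ih_i$. Here $D_i$ is right-invariant, and $h_i\in L^2(G_S)$ is supported in $\{|x_S|_\infty<1/2\}$. (If $S$ is empty, the sum is the single term $1$.) Thus
\[
\Gamma=\sum_iD_iT_r^{-1}(h_i\otimes\Phi),
\]
and it is enough to prove the same regularity for each function $u=T_r^{-1}(h_i\otimes\Phi)$.

Let $V=\{x\in G:|x-z|_\infty<1/4\}$. We claim that
\begin{equation}\label{pure}
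\|Y_\kappa^\beta u\|_{L^2(V)}\lesssim1\qquad\text{for every $\kappa\in\{1,\ldots,\nu\}$ and every $\beta$.}
\end{equation}
If $\kappa\notin S$, this holds because $Y_\kappa^\beta u=T_r^{-1}(h_i\otimes Y_\kappa^\beta\Phi)$. If $\kappa\in S$, take $\mu$ as in the hypothesis. Then $|z_\mu|_\infty=1$, so $|x_\mu|_\infty>1/2$ on the set $U_{1/2}$ of Proposition \ref{apriori}. Hence $h_i\otimes\Phi$ vanishes there. Since $V\subseteq U_{1/4}$, the proposition gives \eqref{pure}.

The set $V$ lies in a fixed compact set, so \eqref{pure} also holds with $\p_\kappa^\beta$ in place of $Y_\kappa^\beta$. Let $\eta\in C_0^\infty(V)$ be the Euclidean translate by $z$ of a fixed cutoff equal to $1$ near $0$. By the Leibniz rule, $\|\p_\kappa^\beta(\eta u)\|\lesssim1$ for all $\kappa$ and $\beta$. Since $|\xi|_\infty^n\leq\sum_\kappa|\xi_\kappa|_\infty^n$ for every $n$, Plancherel's theorem shows that each Euclidean Sobolev norm of $\eta u$ is $O(1)$. The Sobolev embedding theorem completes the proof.
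\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for product kernels]
Fix $S$, and let $\tau\in G_S$ satisfy $\tau_\kappa\neq0$ for all $\kappa\in S$. Lemma \ref{pointwise}, with $r_\kappa=|\tau_\kappa|$ and $\mu=\kappa$, is exactly \eqref{PK} for $L$ at the point $\tau$.
\end{proof}

\section{Inversion Theorem for Flag Kernels}

For $\kappa\in S\subseteq\{1,\ldots,\nu\}$, put
\[
\rho_\kappa(t_S)=\max\{|t_\mu|:\ \mu\in S,\ \mu\leq\kappa\}.
\]

\begin{definition}\label{def FK}
A distribution $K$ on $G$ is a \emph{flag kernel} if, for every $S\subseteq\{1,\ldots,\nu\}$, the distributions $K_{S,\phi,R}$ are smooth where $\rho_j(t_S)>0$ for all $j\in S$, and there satisfy, for every $\alpha$,
\begin{equation}\label{FK}
|\p^\alpha K_{S,\phi,R}(t_S)|\lesssim\prod_{j\in S}\rho_j(t_S)^{-Q_j-\deg\alpha_j}.
\end{equation}
\end{definition}

As in Remark \ref{unroll}, this is the recursive definition of \cite{Sto23} written out, with sums of norms replaced by the comparable maxima. If $K$ is a flag kernel, then so is $K^*$. Since $\rho_j(t_S)\geq|t_j|$, every flag kernel is a product kernel, and Section 3 applies to it. The difference is that more pairs are regular.

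\begin{lemma}\label{flag regular}
If $K$ is a flag kernel and $\mu\leq\kappa$, then $(\mu,\kappa)$ is regular.
\end{lemma}

\begin{proof}
It suffices to verify \eqref{regular} for $K$. Let $b=\deg\beta$ and $\mu\in S$. If $\kappa\in S$, then \eqref{X}, \eqref{FK}, and the inequality $|t_\kappa|\leq\rho_\kappa(t_S)$ give
\begin{equation}\label{flag derivative}
\big|\p^\alpha(X_\kappa^\beta K)_{S,\phi,R}(t_S)\big|\lesssim\rho_\kappa(t_S)^{-b}\prod_{j\in S}\rho_j(t_S)^{-Q_j-\deg\alpha_j}
\end{equation}
wherever all the $\rho_j(t_S)$ are positive. This implies \eqref{regular}, because $\rho_\kappa(t_S)\geq|t_\mu|$.

Now let $\kappa\notin S$. If $R_\kappa|t_\mu|\leq1$, integrate by parts in $t_\kappa$. This gives $(X_\kappa^\beta K)_{S,\phi,R}=R_\kappa^bK_{S,\phi',R}$, where $\phi'$ is $\phi$ with the transpose of $X_\kappa^\beta$ applied to $\phi_\kappa$. As $R_\kappa^b\leq|t_\mu|^{-b}$, \eqref{regular} follows from \eqref{PK}.

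If $R_\kappa|t_\mu|>1$, use \eqref{flag derivative} for the set $S\cup\{\kappa\}$. It is valid for all $t_\kappa$, since $\rho_\kappa\geq|t_\mu|>0$. Integrating it against $\phi_\kappa(R_\kappa\cdot t_\kappa)$, whose $L^1$ norm is $O(R_\kappa^{-Q_\kappa})$, bounds the left side of \eqref{regular} by a constant times
\[
R_\kappa^{-Q_\kappa}|t_\mu|^{-Q_\kappa-b}\prod_{j\in S}|t_j|^{-Q_j-\deg\alpha_j}\leq|t_\mu|^{-b}\prod_{j\in S}|t_j|^{-Q_j-\deg\alpha_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for flag kernels]
Fix $S$, and let $\tau\in G_S$ be such that $r_\kappa:=\rho_\kappa(\tau)$ is positive for all $\kappa\in S$. Then $|\tau_\kappa|\leq r_\kappa$. Given $\kappa\in S$, choose $\mu\in S$ with $\mu\leq\kappa$ and $|\tau_\mu|=r_\kappa$. We have
\[
|\tau_\mu|\leq r_\mu\leq r_\kappa=|\tau_\mu|,
\]
so equality holds throughout. The pair $(\mu,\kappa)$ is regular by Lemma \ref{flag regular}. Hence Lemma \ref{pointwise} applies, and its conclusion is \eqref{FK} for $L$ at the point $\tau$.
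\end{proof}

\begin{thebibliography}{CGGP92}

\bibitem[CZ56]{CZ56}
A.~P. Calder\'on and A.~Zygmund, \emph{Algebras of certain singular operators}, Amer. J. Math. \textbf{78} (1956), 310--320.

\bibitem[Ch88]{Ch88}
M.~Christ, \emph{Inversion in some algebras of singular integral operators}, Rev. Mat. Iberoam. \textbf{4} (1988), 219--225.

\bibitem[CG84]{CG84}
M.~Christ and D.~Geller, \emph{Singular integral characterizations of Hardy spaces on homogeneous groups}, Duke Math. J. \textbf{51} (1984), 547--598.

\bibitem[CGGP92]{CGGP92}
M.~Christ, D.~Geller, P.~G{\l}owacki, and L.~Polin, \emph{Pseudodifferential operators on groups with dilations}, Duke Math. J. \textbf{68} (1992), 31--65.

\bibitem[FeS82]{FeS82}
R.~Fefferman and E.~M. Stein, \emph{Singular integrals on product spaces}, Adv. Math. \textbf{45} (1982), 117--143.

\bibitem[FoS82]{FoS82}
G.~B. Folland and E.~M. Stein, \emph{Hardy spaces on homogeneous groups}, Mathematical Notes 28, Princeton University Press, 1982.

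\bibitem[GG82]{GG82}
M.~Giaquinta and E.~Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. \textbf{148} (1982), 31--46.

\bibitem[G{\l}o17]{Glo17}
P.~G{\l}owacki, \emph{The algebra of Calder\'on--Zygmund kernels on a homogeneous group is inverse-closed}, J. Anal. Math. \textbf{131} (2017), 337--365.

\bibitem[Jou85]{Jou85}
J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoam. \textbf{1} (1985), 55--91.

\bibitem[Kep15]{Kep15}
G.~K{\k e}pa, \emph{Invertibility in the flag kernels algebra on the Heisenberg group}, arXiv:1501.07372.

\bibitem[MRS95]{MRS95}
D.~M\"uller, F.~Ricci, and E.~M. Stein, \emph{Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I}, Invent. Math. \textbf{119} (1995), 199--233.

\bibitem[NRS01]{NRS01}
A.~Nagel, F.~Ricci, and E.~M. Stein, \emph{Singular integrals with flag kernels and analysis on quadratic CR manifolds}, J. Funct. Anal. \textbf{181} (2001), 29--118.

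\bibitem[Sto23]{Sto23}
A.~Stokolosa, \emph{Inverses of product kernels and flag kernels on graded Lie groups}, arXiv:2305.00914.

\bibitem[Sto24]{Sto24}
A.~Stokolosa, \emph{Tame algebra estimates for product and flag kernels on graded Lie groups}, arXiv:2410.11346.

\bibitem[Wid71]{Wid71}
K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
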